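\documentclass[onecolumn,amsmath,amssymb]{revtex4}
\usepackage{hyperref}
\newcommand{\nn}{\nonumber}
\newcommand{\pa}{\partial}

\begin{document}

\title{Ghosts of the thick brane in mimetic $f(T)$ gravity and their removal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study all linear perturbations of the vielbein around a thick brane in mimetic $f(T)$ gravity, for which only the tensor sector has been analysed so far. Whenever $f$ is nonlinear on the background, there are smooth perturbations of compact support whose energy is unbounded below and whose Weyl tensor grows linearly in time. These massless dipole ghosts are missed by the usual scalar-vector-tensor decomposition. They also occur when a canonical or k-essence scalar generates the brane. We then solve for the linear response to matter on the mimetic brane. It contains one further ghost, whose mass is given in closed form, and for a positive squared mass the post-Newtonian parameter $\gamma$ tends to $1/2$ although the graviton zero mode is localized. Finally, we give a modified mimetic action with the same warp factor, split zero mode and resonances, which has no ghost or tachyon and does reproduce four-dimensional Einstein gravity.
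\end{abstract}

\maketitle

\section{Introduction}

Mimetic gravity was proposed as a geometric origin of dark matter~\cite{CM}. It can be formulated with a scalar field whose gradient has a prescribed norm, and a potential for this field allows one to realize almost any expansion history~\cite{CMV}.

A different modification, $f(T)$ gravity, replaces the torsion scalar $T$ of teleparallel gravity by a function of it~\cite{BF}. This breaks local Lorentz invariance~\cite{LSB} and adds degrees of freedom~\cite{LMM}. The extra modes do not propagate at linear order around Minkowski space or flat cosmologies~\cite{IO,GK,BGKV}. The two theories were combined in Ref.~\cite{MO}.

Both have been applied to thick branes~\cite{DFGK,CEHS}, the smooth versions of the Randall-Sundrum model~\cite{RS}. The $f(T)$ brane was constructed in Ref.~\cite{Yang}, and its tensor modes, resonances and quasinormal modes were studied in Refs.~\cite{Tensor,Tan,QNM}. Mimetic branes in Einstein gravity were found to be stable under tensor and scalar perturbations in Ref.~\cite{Zhong}. Guo, Zhong, Yang, Sui and Liu~\cite{Guo} obtained thick branes in mimetic $f(T)$ gravity. They showed that the tensor sector has no tachyon and that its zero mode is localized and can split. They concluded that four-dimensional gravity is recovered, and left the scalar sector open. The most complete stability analysis of an $f(T)$ brane that we know of is that of Zhao, Liu and Yang~\cite{ZLY}. For a canonical scalar they found no mode beyond those of general relativity, and concluded that the brane with $f=T+\alpha T^2$ is stable in every sector.

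In this paper we treat all components of the vielbein together, for arbitrary $f$ and warp factor. The results are as follows.

(1) If $f$ is not affine on the range of the background torsion, the brane has infinitely many massless ghosts with secularly growing curvature. This holds for mimetic, canonical and k-essence scalars and for any boundary conditions. It applies to all the nonlinear models of Ref.~\cite{Guo} with $f_T>0$, and it reverses the stability conclusion of Ref.~\cite{ZLY}.

(2) The linear field of a source on the mimetic brane can be found exactly. Apart from a doubly tuned case, it is not that of Einstein gravity at large distances.

(3) The tensor spectrum of every mimetic $f(T)$ brane, under the regularity conditions stated below, is also that of a stable mimetic brane on which Einstein gravity is recovered.

Sec.~\ref{Setup} fixes the model and the assumptions, and Sec.~\ref{pert} derives the quadratic action. The three results are established in Secs.~\ref{ghost}, \ref{newton} and \ref{stable}. Sec.~\ref{conclusion} contains our conclusions.

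\section{Set up}\label{Setup}

We use the signature $(-,+,+,+,+)$ and the action
\begin{equation}\label{action}
S=M_*^3\int d^5x\,e\Big[-\frac14 f(T)+L_\phi\Big],\qquad
L_\phi=\lambda\big(X-U(\phi)\big)-V(\phi),
\end{equation}
where $X=g^{MN}\pa_M\phi\,\pa_N\phi$. In Secs.~\ref{pert} and \ref{ghost} we also allow $L_\phi=P(\phi,X)$ with $P_X+2XP_{XX}\neq0$ on the background. This includes the canonical scalar $P=-X/2-V$. The torsion scalar is related to the Levi-Civita curvature by
\begin{equation}\label{TR}
T=-R-2\nabla\!\cdot\! J,\qquad J=\eta^{AB}e_A\,\nabla\!\cdot\! e_B ,
\end{equation}
where $J_M=T^P{}_{MP}$ is the torsion vector.

The background is $\phi=\bar\phi(y)$ and $e^A{}_M={\rm diag}(a,a,a,a,1)$, with $a=e^{A(y)}$. A prime denotes $\pa_y$. Then
\begin{equation}\label{Fdef}
\bar T=-12A'^2,\qquad F(y)\equiv f_T(\bar T),\qquad F'=-24A'A''f_{TT},
\end{equation}
and the background equations are
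\begin{equation}\label{bg}
6(FA')'+24FA'^2+f=4L_\phi,\qquad 3(FA')'=4X\,\frac{\pa L_\phi}{\pa X},
\end{equation}
together with $X=U$ in the mimetic case. We assume that $A$ is smooth and not constant, that $A(0)=A'(0)=0$, and that $f$ is smooth on the closure of the range of $\bar T$. We also assume $F>0$, since otherwise the tensor modes are already ghosts or degenerate.

In Secs.~\ref{newton} and \ref{stable} we assume in addition that $\bar\phi'\ne0$, that $\inf F>0$, that $A''$ is bounded, and that $A'\to\mp k_\pm$ with $k_\pm>0$ as $y\to\pm\infty$. The conditions on $A$ hold for both warp factors of Ref.~\cite{Guo},
\begin{equation}\label{warps}
a=\cosh^{-n}(ky),\qquad a\propto\tanh k(y+c)-\tanh k(y-c).
\end{equation}

\section{Linear perturbations of the vielbein}\label{pert}

Where $\bar\phi'\neq0$ we choose coordinates in which $\phi=\bar\phi(y)$. The equation of $\phi$ then follows from the other equations by diffeomorphism invariance. We write
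\begin{equation}
ds^2=N^2dy^2+\gamma_{\mu\nu}(dx^\mu+N^\mu dy)(dx^\nu+N^\nu dy),\qquad
N=1+\Phi,\qquad \gamma_{\mu\nu}=a^2(\eta_{\mu\nu}+h_{\mu\nu}).
\end{equation}
Indices of perturbations are moved with $\eta_{\mu\nu}$, and $\Box=\eta^{\mu\nu}\pa_\mu\pa_\nu$. The slices of constant $y$ have unit normal ${\bf n}$, extrinsic curvature $K_{\mu\nu}$, connection $D$ and Ricci scalar $R_4$.

Any vielbein near the background is $e_A=\Lambda_A{}^B\bar e_B$. Here $\bar e_5={\bf n}$, the $\bar e_b$ are tangent to the slices, and $\Lambda$ is generated by rotations in the $(b,5)$ planes:
\begin{equation}
\bar e_b{}^\mu=a^{-1}\big(\delta_b^\mu-\tfrac12h_b{}^\mu+\omega_b{}^\mu\big)+\dots,\qquad
\Lambda_5{}^b=a\,u^b,\qquad \Lambda_b{}^5=-a\,u_b .
\end{equation}
The other entries of $\Lambda$ are those of the identity up to $O(u^2)$. The vector $u_\mu$ and the antisymmetric tensor $\omega_{\mu\nu}$ are the ten Lorentz components. We define
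\begin{equation}
c_\mu=\tfrac12(\pa_\mu h-\pa^\nu h_{\mu\nu}),\qquad {\cal R}=-2\,\pa\!\cdot\! c,\qquad
\kappa_{\mu\nu}=\tfrac12h'_{\mu\nu}-\pa_{(\mu}N_{\nu)}-A'\Phi\,\eta_{\mu\nu},\qquad
\Theta=\kappa+\pa\!\cdot\! u ,
\end{equation}
where $h$ and $\kappa$ are traces. To first order $R_4=a^{-2}{\cal R}$, $\delta K^\mu{}_\nu=\kappa^\mu{}_\nu$ and $D\!\cdot\!\bar e_b=a^{-1}(c_b+\pa^\nu\omega_{b\nu})$.

The Gauss relation turns Eq.~\eqref{TR} into
\begin{equation}\label{gauss}
-T=R_4+K^2-K_{\mu\nu}K^{\mu\nu}+2\nabla\!\cdot\! W,\qquad W=J-K{\bf n}+\nabla_{\bf n}{\bf n}.
\end{equation}
Using $\nabla\!\cdot\!\bar e_b=D\!\cdot\!\bar e_b+\bar e_b(\ln N)$ and $\nabla_{\bf n}{\bf n}=-D\ln N$, we have exactly
\begin{equation}
W=\eta^{bc}\bar e_b\,D\!\cdot\!\bar e_c+\eta^{AB}\Lambda_A{}^D\,\bar e_C(\Lambda_B{}^C)\,\bar e_D .
\end{equation}
Only two consequences are needed, with $O(j)$ denoting order $j$ in the perturbations:
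\begin{eqnarray}
W&=&a^{-2}(c^\mu+\pa_\nu\omega^{\mu\nu})\pa_\mu-a^{-1}(au^\mu)'\pa_\mu+(\pa\!\cdot\! u)\,{\bf n}+O(2),\label{W1}\\
{\bf n}\!\cdot\! W&=&\bar e_b(au^b)+O(3)=D\!\cdot\!(au^b\bar e_b)-u^\mu(c_\mu+\pa^\nu\omega_{\mu\nu})+O(3).\label{W2}
\end{eqnarray}
In Eq.~\eqref{W2} the term with $C=5$ drops out because $\eta^{AB}\Lambda_A{}^5\Lambda_B{}^5=1$. Eq.~\eqref{W1} gives $2\nabla\!\cdot\! W=-a^{-2}{\cal R}+6A'\pa\!\cdot\! u$, so that to first order
\begin{equation}\label{dT}
\delta T=-6A'\Theta .
\end{equation}

Now expand $f(T)=f(\bar T)+F(T-\bar T)+\frac12f_{TT}(\delta T)^2+O(3)$. An integration by parts replaces $2eF\nabla\!\cdot\! W$ by $-2\sqrt{-\gamma}\,F'\,{\bf n}\!\cdot\! W$. With $S=M_*^3\int d^5x\,{\cal L}$ we get, through second order,
\begin{eqnarray}
4{\cal L}&=&N\sqrt{-\gamma}\,\big[F(R_4+K^2-K_{\mu\nu}K^{\mu\nu})+F\bar T-f(\bar T)+4L_\phi\big]\nn\\
&&+\,a^4\big[2F'u^\mu(c_\mu+\pa^\nu\omega_{\mu\nu})-18f_{TT}A'^2\Theta^2\big].\label{Lmid}
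\end{eqnarray}
To expand the first line, put $NK^\mu{}_\nu=A'\delta^\mu_\nu+\sigma^\mu{}_\nu$. Then, exactly,
\begin{equation}\label{sigma}
N^2(K^2-K_{\mu\nu}K^{\mu\nu})=12A'^2+6A'\sigma+\sigma^2-\sigma^\mu{}_\nu\sigma^\nu{}_\mu,\qquad
\sqrt{-\gamma}\,(\sigma+4A')=\pa_y\sqrt{-\gamma}-\pa_\mu(\sqrt{-\gamma}N^\mu).
\end{equation}
The second identity lets us integrate the term $6\sqrt{-\gamma}FA'\sigma$ by parts. The coefficients of $\sqrt{-\gamma}$ and of $\sqrt{-\gamma}\,\Phi$ then vanish by Eqs.~\eqref{bg}. Since $\kappa_{\mu\nu}=\sigma_{\mu\nu}-A'\Phi\eta_{\mu\nu}$, the remainder is
\begin{eqnarray}
4{\cal L}_2&=&a^2F\big(-\tfrac12h^{\mu\nu}{\cal G}_{\mu\nu}+\Phi{\cal R}\big)
+a^4\big[F(\kappa^2-\kappa_{\mu\nu}\kappa^{\mu\nu})+\Sigma\Phi^2\big]\nn\\
&&+\,a^4\big[2F'u^\mu(c_\mu+\pa^\nu\omega_{\mu\nu})-18f_{TT}A'^2\Theta^2\big].\label{L2}
\end{eqnarray}
Here ${\cal G}_{\mu\nu}$ is the linearized four-dimensional Einstein tensor of $h_{\mu\nu}$, and $\Sigma=4X(P_X+2XP_{XX})$. In the mimetic case $\delta\lambda$ imposes $\Phi=0$, and the equation of $\Phi$ only determines $\delta\lambda$. We include this case by setting $\Phi=0$ and $1/\Sigma=0$.

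Let
\begin{equation}
Q=-18f_{TT}A'^2\Theta,\qquad \pi_{\mu\nu}=F(\kappa\,\eta_{\mu\nu}-\kappa_{\mu\nu})+Q\,\eta_{\mu\nu},\qquad
\Delta_{\mu\nu}=\pa_\mu\pa_\nu-\eta_{\mu\nu}\Box .
\end{equation}
For later use we add a conserved source $\tau_{\mu\nu}(x)$ on the surface $\phi=\bar\phi(0)$, with coupling $\frac12\int d^4x\,h_{\mu\nu}\tau^{\mu\nu}$. Varying $N_\mu$, $h_{\mu\nu}$, $u_\mu$, $\omega_{\mu\nu}$ and $\Phi$ gives
\begin{eqnarray}
\pa^\mu\pi_{\mu\nu}&=&0,\label{E1}\\
a^2F({\cal G}_{\mu\nu}-\Delta_{\mu\nu}\Phi)+(a^4\pi_{\mu\nu})'-a^4F'(\pa_{(\mu}u_{\nu)}-\eta_{\mu\nu}\pa\!\cdot\! u)&=&2M_*^{-3}\tau_{\mu\nu}\delta(y),\label{E2}\\
F'(c_\mu+\pa^\nu\omega_{\mu\nu})&=&\pa_\mu Q,\label{E3}\\
F'\pa_{[\mu}u_{\nu]}&=&0,\label{E4}\\
\Phi&=&\Sigma^{-1}\big(A'\pi^\mu{}_\mu-\tfrac12a^{-2}F{\cal R}\big).\label{E5}
\end{eqnarray}
No operator has been inverted in this derivation, so these equations also hold for modes on the light cone.

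For a transverse and traceless $h_{\mu\nu}$, Eq.~\eqref{E2} without source is
\begin{equation}\label{Dop}
\Box h_{\mu\nu}={\cal D}h_{\mu\nu},\qquad {\cal D}=-\frac1{a^2F}\,\pa_y\,a^4F\,\pa_y .
\end{equation}
This is the tensor equation of Refs.~\cite{Tensor,Guo}. Its zero mode is constant in $y$, and in the Schr\"odinger form used there it has the profile $(a^3F)^{1/2}$.

\section{Ghost modes and instability}\label{ghost}

Set $\tau_{\mu\nu}=0$ and consider
\begin{equation}\label{ansatz}
h_{\mu\nu}=2\psi\,\eta_{\mu\nu},\qquad N_\mu=\pa_\mu B,\qquad u_\mu=\pa_\mu s,\qquad \xi\equiv\psi'-A'\Phi ,
\end{equation}
with $\omega_{\mu\nu}$ left free. Then $c_\mu=3\pa_\mu\psi$, ${\cal G}_{\mu\nu}=-2\Delta_{\mu\nu}\psi$, $\Theta=4\xi+\Box(s-B)$ and $\pi_{\mu\nu}=(3F\xi+Q)\eta_{\mu\nu}+F\Delta_{\mu\nu}B$. Therefore all of Eqs.~\eqref{E1}--\eqref{E5} hold if
\begin{eqnarray}
Q&=&-3F\xi,\label{S1}\\
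(a^4FB)'&=&a^2F(2\psi+\Phi)+a^4F's,\label{S2}\\
F'\pa^\nu\omega_{\mu\nu}&=&-3\pa_\mu Z,\qquad Z\equiv F\xi+F'\psi,\label{S3}\\
\Phi&=&3F\Sigma^{-1}(a^{-2}\Box\psi-A'\Box B).\label{S4}
\end{eqnarray}
The divergence of Eq.~\eqref{S3} gives $\Box Z=0$. On the spatial slices of a cosmology the analogous equation is elliptic and forces $Z=0$. The slices of a brane are Lorentzian, so here $Z$ can propagate.

\subsection{Exact solutions of the linear equations}

Suppose that $f$ is not affine on the range of $\bar T$. We first show that $F'$ and $(FA')'$ are both nonzero on some interval of $y$.

Let $(T_1,T_2)$ be a maximal open interval in the range of $\bar T$ on which $f_{TT}\ne0$. If $f_T+2Tf_{TT}$ vanished throughout it, then $f_T$ would be a positive multiple of $(-T)^{-1/2}$ there. For $T_2<0$ this contradicts $f_{TT}(T_2)=0$, and for $T_2=0$ it contradicts the smoothness of $f$. So $f_{TT}(f_T+2Tf_{TT})\neq0$ on a subinterval, which $\bar T$ enters at some point with $\bar T'\neq0$. At this point $F'=f_{TT}\bar T'$ and $(FA')'=A''(f_T+2\bar Tf_{TT})$ are nonzero, and so is $\bar\phi'$ by Eq.~\eqref{bg}. Let ${\cal I}$ be a small interval around it on which these quantities have no zeros.

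Choose a nonzero smooth function $\hat B(y)$ with compact support in ${\cal I}$, and define
\begin{equation}\label{profiles}
\hat\Phi=-\frac{3FA'}{\Sigma}\hat B,\qquad
\hat\xi=-\frac{FA'\,(a^4\hat B)'}{4a^4(FA')'},\qquad
\hat\psi=\int_{-\infty}^y(\hat\xi+A'\hat\Phi)\,dy,\qquad
\hat Z=F\hat\xi+F'\hat\psi .
\end{equation}
We impose the single linear condition $\int_{\cal I}(\hat\xi+A'\hat\Phi)dy=0$ on $\hat B$. This leaves an infinite-dimensional space of choices, and all the profiles then have compact support in ${\cal I}$. Moreover $\hat Z\not\equiv0$. Otherwise $\hat\xi=-F'\hat\psi/F$, so Eqs.~\eqref{profiles} would be a regular homogeneous first-order system for $(\hat B,\hat\psi)$, and such a system has no nonzero solution of compact support.

Let $Y(x)\not\equiv0$ solve $\Box Y=0$ with smooth initial data of compact support, and let a dot denote $\pa_t$. The first family of solutions is
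\begin{equation}\label{famI}
\psi=\hat\psi\,\dot Y,\qquad \Phi=\hat\Phi\,\dot Y,\qquad B=-\tfrac12\hat B\,tY,\qquad
\omega_{0i}=-\frac{3\hat Z}{F'}\pa_iY,\qquad\omega_{ij}=0,
\end{equation}
with $s$ defined by Eq.~\eqref{S2} in ${\cal I}$ and $s=0$ elsewhere.

To verify it, note that $\Box(tY)=-2\dot Y$. Hence $\Box B=\hat B\dot Y$, which gives Eq.~\eqref{S4}. Eq.~\eqref{S3} follows from $\nabla^2Y=\ddot Y$. Applying $\Box$ to Eq.~\eqref{S2} gives $a^4F'\Box(s-B)=F(a^4\hat B)'\dot Y$, so
\begin{equation}
\Theta=4\hat\xi\Big[1-\frac{(FA')'}{F'A'}\Big]\dot Y=-\frac{4FA''}{F'A'}\,\hat\xi\,\dot Y .
\end{equation}
By Eq.~\eqref{Fdef}, $Q=-18f_{TT}A'^2\Theta=-3F\hat\xi\dot Y$, which is Eq.~\eqref{S1}.

The second family contains an arbitrary smooth function $\beta(y)$ with compact support in ${\cal I}$:
\begin{equation}\label{famII}
\psi=\Phi=\omega_{\mu\nu}=0,\qquad B=\beta\,\dot Y,\qquad s=\frac{(a^4F\beta)'}{a^4F'}\,\dot Y .
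\end{equation}
It has $\Box B=\Box s=\Theta=0$ and solves Eqs.~\eqref{S1}--\eqref{S4} by inspection. Both families are smooth, have compact support at each time, and vanish identically outside ${\cal I}$.

\subsection{Growth of the curvature}

The background is conformally flat, so the linearized Weyl tensor is invariant under coordinate transformations and local Lorentz transformations. The transformation $\delta y=-a^2B$ removes the shift and leaves the longitudinal-gauge potentials
\begin{equation}\label{long}
\Psi_L=\psi-A'a^2B,\qquad\Phi_L=\Phi-(a^2B)' .
\end{equation}
In an orthonormal frame
\begin{equation}
C_{\mu5\nu5}=-\frac{2}{3a^2}\Big(\pa_\mu\pa_\nu-\frac14\eta_{\mu\nu}\Box\Big)(\Phi_L-\Psi_L),\qquad
\Phi_L-\Psi_L=\Phi-\psi-a(aB)' .
\end{equation}
For the solution~\eqref{famI} this is
\begin{equation}
C_{\mu5\nu5}=-\frac{(a\hat B)'}{3a}\;t\,\pa_\mu\pa_\nu Y+\dots
\end{equation}
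The omitted terms contain derivatives of $Y$ and no factor of $t$. Their $L^2$ norms on the slices of constant $t$ stay bounded, by energy conservation for the wave equation. On the other hand, $(a\hat B)'\not\equiv0$, and the sum of the squared norms of $\pa_\mu\pa_\nu Y$ is at least the constant
\begin{equation}
{\cal N}=\int d^3x\,\big(\ddot Y^2+|\nabla\dot Y|^2\big)>0 .
\end{equation}
So the $L^2$ norm of the Weyl tensor grows linearly in $t$. In particular, these modes are not pure gauge.

\subsection{Energy}

The canonical energy ${\cal E}$ of a solution is the integral of $M_*^3[\delta{\cal L}_2-\pa_t(\epsilon{\cal L}_2)]$, where $\delta=\epsilon(t)\pa_t$ acts on each field and $\epsilon$ rises from $0$ to $1$ in a finite time. Letting $\delta$ act on $B$ and $s$ instead of $N_\mu$ and $u_\mu$ changes the variation only on a compact set, and such a change does not contribute on a solution. We may therefore compute ${\cal E}$ from ${\cal L}_2$ restricted to the ansatz~\eqref{ansatz}. There $\omega_{\mu\nu}$ appears only in a total derivative, and
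\begin{equation}\label{LS}
4{\cal L}_S=6a^2F\,\pa\psi\!\cdot\!\pa(\psi+\Phi)+a^4\big[12F\xi^2+\Sigma\Phi^2-6F\xi\,\Box B-6F'\psi\,\Box s-18f_{TT}A'^2\Theta^2\big].
\end{equation}
In ${\cal I}$ we replace the last term by $2Q\Theta+Q^2/(18f_{TT}A'^2)$, with $Q$ an auxiliary field. After an integration by parts, $B$ and $s$ occur only in
\begin{equation}
a^4\big[\pa(6F\xi+2Q)\!\cdot\!\pa B+\pa(6F'\psi-2Q)\!\cdot\!\pa s\big].
\end{equation}
By Eq.~\eqref{S1} the first bracket vanishes on a solution, and the second equals $6Z$. Hence
\begin{equation}
{\cal E}={\cal E}_0[\psi,\Phi,Q]-\frac32M_*^3\int dy\,d^3x\;a^4\big(\dot Z\dot s+\nabla Z\!\cdot\!\nabla s\big),
\end{equation}
where ${\cal E}_0$ does not involve $B$ or $s$.

Now add $\vartheta$ times the solution~\eqref{famII} to the solution~\eqref{famI}, and choose $\beta=(\hat Z/F')'$. This function is nonzero, because $\hat Z$ is nonzero and has compact support. The addition leaves $\psi$, $\Phi$ and $Q$ unchanged. An integration by parts in $y$ gives
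\begin{equation}\label{energy}
{\cal E}(\vartheta)={\cal E}(0)+\frac32\,\vartheta\,M_*^3\,{\cal N}\int dy\;a^4F\beta^2 ,
\end{equation}
which takes every real value.

We conclude that \emph{if $f$ is not affine on the range of $\bar T$, the brane has smooth linear perturbations of compact support with arbitrarily negative energy and linearly growing curvature}. These modes obey $\Box^2B=0$ with $\Box B\neq0$, the equation of a massless dipole ghost~\cite{PU}. Since they vanish outside ${\cal I}$, no condition at $y=0$ or at infinity can remove them.

The comparison with Ref.~\cite{ZLY} provides a check. For a canonical scalar, Eq.~\eqref{LS} agrees term by term with their Eq.~(23) at $\delta\phi=0$, where their $(\varphi,\psi,\alpha,{\cal F})$ are our $(-\psi,\Phi,a(s-B),as)$. Their constraints (25) and (26) follow from that action only after an overall $\Box$ is dropped, which sets $Z=0$. They also treat the antisymmetric tensor as decoupled, whereas on the light cone it mixes with the scalars through Eq.~\eqref{S3}. This is why the ghosts do not appear in their analysis.

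\section{Gravity on the brane}\label{newton}

We return to the mimetic case, $\Phi=0$, and switch on the source. We consider Fourier modes with $\Box\neq0$, which suffices for static sources. For these modes the scalar-vector-tensor decomposition is valid. We use the transformations $x^\mu\to x^\mu+\epsilon^\mu(x,y)$ to put $h_{\mu\nu}=h^{TT}_{\mu\nu}+2\psi\eta_{\mu\nu}$, and we write
\begin{equation}
\tau_{\mu\nu}=\tau^{TT}_{\mu\nu}-\tfrac13\Delta_{\mu\nu}\Box^{-1}\tau,\qquad\tau=\tau^\mu{}_\mu .
\end{equation}
The vector sector is trivial. Eq.~\eqref{E1} removes the transverse part of $N_\mu$. Eq.~\eqref{E4} removes that of $u_\mu$ where $F'\neq0$, and elsewhere it does not enter the equations.

In the scalar sector Eq.~\eqref{E1} gives $Q=-3F\psi'$, and the longitudinal part of Eq.~\eqref{E3} gives $Q=3F'\psi$. Hence
\begin{equation}\label{psisol}
\psi=\frac{\zeta(x)}{F(y)},\qquad
\Theta=\frac{4A''}{A'}\,\psi\quad\text{wherever }f_{TT}A'\neq0 .
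\end{equation}
The second relation is the brane analogue of Eq.~(6) of Ref.~\cite{GK}. Using $\Box(s-B)=\Theta-4\psi'$, we find for almost every $y$
\begin{equation}
F'\,\Box(s-B)=-96A''^2f_{TT}(f_T+2\bar Tf_{TT})\,\frac{\zeta}{F^2}.
\end{equation}
With $F_0=F(0)$, the scalar part of Eq.~\eqref{E2} becomes
\begin{equation}\label{Beq}
(a^4\Box B)'=\frac{2a^2}{F}\Box\zeta-\frac{96a^4A''^2f_{TT}(f_T+2\bar Tf_{TT})}{F^3}\,\zeta-\frac{2\,\tau\,\delta(y)}{3M_*^3F_0}.
\end{equation}
So $a^4B$ has a limit at each end of the extra dimension. If a limit is nonzero, the potential $\Psi_L$ of Eq.~\eqref{long} diverges like $a^{-2}$. If both vanish, $a^2B$ and $\Psi_L$ stay bounded. We therefore require $a^4B\to0$, and Eq.~\eqref{Beq} is then solvable if and only if
\begin{equation}\label{zeta}
(\Box-m^2)\,\zeta=\frac{\tau}{3M_*^3F_0I_1},\qquad m^2=\frac{48I_2}{I_1},
\end{equation}
where
\begin{equation}\label{ints}
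I_0=\int a^2F\,dy,\qquad I_1=\int\frac{a^2}{F}\,dy,\qquad
I_2=\int\frac{a^4A''^2f_{TT}(f_T+2\bar Tf_{TT})}{F^3}\,dy .
\end{equation}
Off the light cone the whole scalar sector is thus a single four-dimensional field. Since the source term is $\zeta\tau/F_0$, its Lagrangian is
\begin{equation}
\tfrac32M_*^3I_1\big[(\pa\zeta)^2+m^2\zeta^2\big]+\zeta\tau/F_0 ,
\end{equation}
which has the sign of a ghost. In Einstein gravity this field is the massless conformal mode, which cancels the scalar part of the tensor propagator. For $m\neq0$ the cancellation fails. The same pole structure occurs in the nonlocal model of Ref.~\cite{MM}.

The tensor equation is $({\cal D}-\Box)h^{TT}_{\mu\nu}=4M_*^{-3}\tau^{TT}_{\mu\nu}\delta(y)/F_0$. The operator ${\cal D}$ is non-negative on $L^2(a^2F\,dy)$. Its spectral measure at $y=0$ consists of a weight $1/I_0$ at zero mass and a positive measure $d\varrho(\mu)$ on masses $\mu>0$. We put
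\begin{equation}
G_0=\frac1{4\pi M_*^3I_0},\qquad \rho=\frac{I_0}{F_0^2I_1},\qquad
\delta_{KK}(r)=I_0\int e^{-\mu r}d\varrho(\mu).
\end{equation}
By dominated convergence $\delta_{KK}\to0$ as $r\to\infty$. Take a static point mass $M$ and suppose $m^2\geq0$. Up to a four-dimensional gauge transformation, $\tau^{TT}_{\mu\nu}$ can be replaced by $\tau_{\mu\nu}-\frac13\eta_{\mu\nu}\tau$, while Eq.~\eqref{zeta} gives $\psi(0)=\rho\,G_0Me^{-mr}/3r$. The metric on the brane is then
\begin{equation}\label{metric}
h_{00}=\frac{2G_0M}{3r}\big[4(1+\delta_{KK})-\rho e^{-mr}\big],\qquad
h_{ij}=\frac{2G_0M}{3r}\big[2(1+\delta_{KK})+\rho e^{-mr}\big]\delta_{ij}.
\end{equation}
The post-Newtonian parameter $\gamma_{\rm PPN}$ is the ratio of these two potentials, and there are three cases.

(i) If $I_2>0$, then $\gamma_{\rm PPN}\to1/2$ at large $r$. Light bending is $3/4$ of its Einstein value, as in the van Dam-Veltman-Zakharov discontinuity~\cite{vDVZ}.

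(ii) If $I_2<0$, then $\zeta$ is a tachyon and its long waves grow like $e^{|m|t}$.

(iii) If $I_2=0$, then $\gamma_{\rm PPN}\to(2+\rho)/(4-\rho)$.

Thus \emph{the linear field of a source is that of Einstein gravity at large distances if and only if $I_2=0$ and $I_0=F_0^2I_1$}. Both conditions hold for affine $f$. A nonlinear $f$ tuned to satisfy them still has the ghosts of Sec.~\ref{ghost}.

The regularity of this solution needs a comment. Its metric and $\delta T=-24A''\psi$ are finite, but by Eq.~\eqref{psisol} $\Theta$ has a pole where $A'$ vanishes. Suppose that $A''(0)\ne0$ and that $f$ is not affine on any interval ending at $T=0$, as in all the nonlinear models of Ref.~\cite{Guo}. Then the Lorentz component $s$ is unbounded near $y=0$ unless $\zeta=0$, and $\zeta=0$ contradicts Eq.~\eqref{zeta} when $\tau\neq0$. So if the pole is admitted, cases (i)--(iii) apply. If the vielbein perturbation is required to be bounded, a point mass has no linear field at all.

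As an example, take $f=T+\alpha T^2$ and $a=1/\cosh(ky)$, with $\varepsilon=24\alpha k^2<1$. The substitution $x=\tanh ky$ gives $F=1-\varepsilon x^2$ and
\begin{equation}
m^2=4\varepsilon k^2\,
\frac{\int_0^1(1-x^2)^3(1-3\varepsilon x^2)(1-\varepsilon x^2)^{-3}dx}{\int_0^1(1-\varepsilon x^2)^{-1}dx}
=\frac{64}{35}\,\varepsilon k^2+O(\varepsilon^2).
\end{equation}
This is negative for every $\alpha<0$.

More generally, take $f=T+\alpha T^b$ with an integer $b\geq2$ and either warp factor in Eq.~\eqref{warps}. Both $a$ and $\bar T$ decrease with $|y|$, so the zero mode $(a^3F)^{1/2}$ can split only if $f_{TT}<0$ somewhere. For this $f$ the sign of $f_{TT}$ is the same for all $T<0$. It follows that $f_T+2\bar Tf_{TT}>0$ and $I_2<0$. Every such model with a split zero mode therefore belongs to case (ii).

\section{A stable brane with the same spectrum}\label{stable}

The tensor operator~\eqref{Dop} depends only on $a$ and $F$, while both ghosts come from the second line of Eq.~\eqref{L2}. We can remove that line and keep the operator. Given a mimetic $f(T)$ brane, define a function of the mimetic field by ${\cal F}(\bar\phi(y))=F(y)$, and consider
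\begin{equation}\label{new}
\tilde S=M_*^3\int d^5x\,e\Big[-\frac14{\cal F}(\phi)\,T+\frac12J^M\pa_M{\cal F}(\phi)+\lambda\big(X-U(\phi)\big)-\tilde V(\phi)\Big],
\end{equation}
with the same $U$ and with
\begin{equation}\label{Vt}
\tilde V(\bar\phi(y))=-\tfrac32(FA')'-3FA'^2-\tfrac12F'' .
\end{equation}
By Eq.~\eqref{TR} the first two terms equal ${\cal F}R/4$ up to a divergence, so the action is locally Lorentz invariant. This combination of torsion couplings is known from scalar-torsion cosmology~\cite{BW}. What the mimetic constraint adds is that $a$ and $F$ can be prescribed independently and that no scalar tower arises, as we now show.

In the gauge $\phi=\bar\phi(y)$ the constraint sets $N=1$, and the equation of $N$ determines $\lambda$. The Lagrangian for the other fields is
\begin{equation}\label{exact}
4\tilde{\cal L}=\sqrt{-\gamma}\big[F(R_4+K^2-K_{\mu\nu}K^{\mu\nu})+2F'K-4\tilde V\big]
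\simeq\sqrt{-\gamma}\,F\big(R_4+\sigma^2-\sigma^\mu{}_\nu\sigma^\nu{}_\mu\big).
\end{equation}
The last step uses Eqs.~\eqref{sigma} and \eqref{Vt} and drops only total derivatives, so it holds to all orders. It shows that $ds^2=dy^2+a^2g_{\mu\nu}(x)dx^\mu dx^\nu$, which has $\sigma^\mu{}_\nu=0$, is an exact solution for every Ricci-flat $g_{\mu\nu}$. In particular the original brane metric is a solution.

Choose the gauge $N_\mu=0$, and expand a normalizable perturbation $h_{\mu\nu}\in L^2(a^2F\,dy)$ in orthonormal eigenfunctions of ${\cal D}$, with eigenvalues $\mu^2\ge0$. The quadratic part of Eq.~\eqref{exact} becomes
\begin{equation}\label{FP}
\tilde S_2=\frac{M_*^3}{4}\sum_\mu\int d^4x\Big[-\frac12h^{\alpha\beta}{\cal G}_{\alpha\beta}-\frac{\mu^2}{4}\big(h_{\alpha\beta}h^{\alpha\beta}-h^2\big)\Big]_{h=h^{(\mu)}},
\end{equation}
where the sum includes the integral over the continuum. This is the linearized Einstein action for the zero mode and the Fierz-Pauli action for each massive mode. The equation of $N_\mu$, which was lost in fixing the gauge, is $c_\alpha'=0$. It is trivial for the zero mode, and for $\mu>0$ it follows from the divergence of the Fierz-Pauli equation.

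On the constraint surface each term of Eq.~\eqref{FP} has non-negative energy, with two polarizations for $\mu=0$ and five for $\mu>0$~\cite{FP}. No decomposition with respect to four-momentum was used, so the light cone is included. Since ${\cal D}$ is unchanged, the effective potential, the split zero mode and all the resonances of Ref.~\cite{Guo} are the same as before.

The response to a source follows from Eqs.~\eqref{E1} and \eqref{E2} with the terms in $Q$ and $u_\mu$ deleted. The first gives $\psi'=0$. The second gives $(a^4F\Box B)'=2a^2F\Box\psi-\frac23M_*^{-3}\tau\delta(y)$, and hence $\Box\psi=\tau/(3M_*^3I_0)$. This is Eq.~\eqref{metric} with $m=0$ and $\rho=1$, and now there is no pole:
\begin{equation}
h_{00}=\frac{2G_0M}{r}\Big(1+\frac43\delta_{KK}\Big),\qquad
\gamma_{\rm PPN}=\frac{3+2\delta_{KK}}{3+4\delta_{KK}}\to1 .
\end{equation}
The result has the form found by Garriga and Tanaka for a thin brane~\cite{GT}. Thus \emph{the model~\eqref{new} has the tensor spectrum of the given $f(T)$ brane, has no normalizable ghost or tachyon, and reproduces Einstein gravity at large distances}.

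Finally, if $f$ is affine on the range of $\bar T$, then $F$ is constant and Eq.~\eqref{L2} itself reduces to Eq.~\eqref{FP}. Combined with Sec.~\ref{ghost}, this gives a complete criterion: \emph{the normalizable perturbations of a mimetic $f(T)$ brane have non-negative energy if and only if $f$ is affine on the range of $\bar T$}.

\section{Conclusions and discussions}\label{conclusion}

We have extended the analysis of the mimetic $f(T)$ brane from the tensor modes to the whole vielbein. The tensor equation of Ref.~\cite{Guo} is confirmed, but it decides neither the stability of the brane nor the law of gravity on it. Any nonlinearity of $f$ produces massless dipole ghosts, whether the brane is generated by a mimetic, canonical or k-essence scalar. They arise because the Lorentz constraint, which is elliptic in cosmology, becomes a wave equation along a brane. In the mimetic theory the conformal mode also acquires the mass~\eqref{zeta}, which spoils Einstein gravity at large distances. The action~\eqref{new} avoids both problems and keeps the inner structure that motivated these models.

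The results on ghosts and on the field of a source are statements about linear perturbation theory, the setting of the earlier stability claims. We have not shown that the ghost modes extend to solutions of the nonlinear equations. The pole found in Sec.~\ref{newton} indicates that the linear approximation fails in a layer around $y=0$, and we have not excluded nonlinear solutions whose vielbein is not analytic in the strength of the source. It would be worthwhile to settle these two points, and to look for the same ghosts on other backgrounds with a spacelike gradient of $T$, such as static stars and black holes.

\end{document}
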